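\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{nta}[equation]{Notation}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\vph}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\KCS}{\mathrm{KCS}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dR}{\mathrm{dR}}
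\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\define}[1]{\emph{\textbf{#1}}}

\title[Noncommutative differential $K$-theory by matrices]{A matrix proof of the comparison theorem for noncommutative differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park, Parzygnat, Redden, and Stoffel defined the differential $K$-group of an algebra and proved that, for the smooth functions on a compact manifold, it is naturally isomorphic to the differential $K$-group of the manifold. We give a short self-contained proof by presenting both groups with the same matrices and the same relations. One trace identity shows that the two groups are well defined. The hexagon diagram for an arbitrary algebra follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

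Topological $K$-theory records a vector bundle up to stable isomorphism. Differential $K$-theory also remembers the Chern character form of a connection and the secondary information carried by Chern--Simons forms. Hopkins and Singer \cite{HS} constructed it by homotopy theory, and models built from bundles with connection are due to Klonoff \cite{Kl}, Freed and Lott \cite{FL}, and Simons and Sullivan \cite{SS}. Its flat part goes back to Karoubi \cite{Ka}.

Park, Parzygnat, Redden, and Stoffel \cite{PPRS} carried the geometric model over to algebra. They associate a group $\widehat K_0(A)$ to any unital algebra $A$ in characteristic zero that is equipped with a differential graded algebra of forms. Their main theorem \cite[Theorem 4.11]{PPRS} says that, for a compact manifold $X$ and its de~Rham forms, taking sections gives a natural isomorphism
\[
\widehat K^0(X)\cong \widehat K_0\big(C^\infty(X;\C)\big).
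\]

Their proof, which is the only one we know of, rests on two developments. The first is a homotopy theory of polynomial paths and bigons of connections \cite[Section 3]{PPRS}. Since polynomial paths cannot be concatenated, it includes an interpolation and reparametrization argument for the additivity of Chern--Simons forms. The second is a Serre--Swan equivalence for connections \cite[Appendices A and B]{PPRS}. It starts from the smooth Serre--Swan theorem, treats tensor products with sheaves, and obtains naturality from a base change theorem for modules of sections. The smooth Serre--Swan and base change theorems are quoted from Nestruev \cite{Nes}.

Our aim is to prove the same theorem (Theorem~\ref{thm:main}) with one trace identity and one partition of unity in place of these developments. Once a bundle or a module is presented by an idempotent matrix $p$, a generator of either group is a triple $(p,\te,\om)$, where $\te$ is a matrix of $1$-forms and $\om$ is an odd form. Isomorphisms, relations, and pullbacks are given on the two sides by the same formulas, apart from powers of $2\pi i$. The cycle map merely rescales $\om$, so well-definedness, bijectivity, and naturality can be read off together. The matrix $p$ also singles out a base connection, and with it a potential whose differences are the Chern--Simons forms. Independence of the path and additivity then become one statement, valid for polynomial and smooth paths alike. We take only definitions from \cite{PPRS}, and we quote no form of the Serre--Swan theorem.

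The ingredients are classical, and our contribution is the reduction of the theorem to them. The embedding argument in Lemma~\ref{lem:bundles} is the standard one behind Swan's theorem \cite{Sw}, and the calculus of idempotents in Lemma~\ref{lem:matrix} is that of Karoubi \cite[Chapter I]{Ka}. The identity \eqref{eq:key} is the trace of a special case of a lemma of Positselski \cite[Section 5.2]{Po}, whose Chern--Simons functor \cite[Section 5.6]{Po} is the closest precursor of Corollary~\ref{cor:tau}. For bundles, two-parameter arguments of this kind appear for example in Bohn \cite[Appendix A.2]{Bo}. The diagram chase for the hexagon follows the pattern of \cite{SS,PPRS}.

Section~\ref{sec:prelim} recalls the geometric model and writes modules, bundles, and connections as matrices. Section~\ref{sec:KCS} constructs the potential. Section~\ref{sec:main} defines $\widehat K_0(A)$ and proves the theorem. It ends with the hexagon diagram, which the theorem does not use.

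\section{Preliminaries}\label{sec:prelim}

We recall the differential $K$-group of a manifold (Section~\ref{sec:review}) and then describe connections on modules (Section~\ref{sec:modules}) and on bundles (Section~\ref{sec:bundles}).

\subsection{Review of differential $K$-theory}\label{sec:review}
Throughout, $X$ is a compact smooth manifold and $\Om^\bullet_{\dR}(X)$ is its algebra of complex differential forms. Vector bundles are smooth and complex, and their rank may depend on the component of $X$. The Chern--Simons form of a smooth path of connections $\nabla_t$ with curvatures $F_t$ has the components
\begin{equation}\label{eq:CS}
\CS_k=\frac{1}{(2\pi i)^k(k-1)!}\int_0^1\tr\big(\dot\nabla_t\,F_t^{k-1}\big)\,dt\in\Om_{\dR}^{2k-1}(X),\qquad k\ge1.
\end{equation}
Its class modulo exact forms is written $\CS(\nabla_0,\nabla_1)$. We use the model of \cite{Kl,FL} in the form given in \cite[Section 2.1]{PPRS}.

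\begin{dfn}\label{dfn:geom}
A \define{$\widehat K^0$-generator} $(E,\nabla,\om)$ consists of a bundle with connection on $X$ and a class $\om\in\Om_{\dR}^{\odd}(X)/\im(d)$. Generators $(E_0,\nabla_0,\om_0)$ and $(E_1,\nabla_1,\om_1)$ are \define{$\CS$-equivalent} if
\[
\CS\big(\nabla_0\oplus\nabla,\vph^*(\nabla_1\oplus\nabla)\big)=\om_0-\om_1
\]
for some bundle with connection $(G,\nabla)$ and some isomorphism $\vph:E_0\oplus G\to E_1\oplus G$. Generators are added by taking direct sums and adding the forms. The classes form a commutative monoid $\mathfrak M(X)$, whose Grothendieck group is $\widehat K^0(X)$.
\end{dfn}

It is well known that this definition makes sense. Our proof recovers that fact too (Remark~\ref{rmk:after}).

\subsection{Connections, curvatures, and traces on a module}\label{sec:modules}

\begin{nta}
Let $\K$ be a field of characteristic zero, $A$ a unital $\K$-algebra, and $\Om=\bigoplus_{j\ge0}\Om_j$ a unital differential graded algebra (DGA) with $\Om_0=A$. Brackets denote graded commutators, and $\Om_{\ab}$ is the quotient of the complex $\Om$ by their linear span. Put%
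\footnote{Direct sums are used in \cite{PPRS}. For a general DGA a product is needed, since a Chern character can have infinitely many nonzero components. An example is the connection $d+\te$ over the free graded commutative algebra on a $1$-form $\te$ and $d\te$. For de~Rham forms the two conventions agree.}
\[
V:=\prod_{k\ge1}(\Om_{\ab})_{2k-1}/\im(d).
\]
By a module we mean a finitely generated projective right module.
\end{nta}

A \define{connection} on an $A$-module $M$ is a $\K$-linear map $D:M\to M\otimes_A\Om_1$ with $D(va)=(Dv)a+v\otimes da$. It extends to $M\otimes_A\Om$ by $D(v\otimes\eta)=(Dv)\eta+v\otimes d\eta$, and its \define{curvature} is $F=D^2$. Its pullback along an isomorphism $\vph$ with target $M$ is $\vph^*D=\vph^{-1}D\vph$.

Every module is isomorphic to $pA^n$ for an idempotent matrix $p$. Since $pA^n$ is a direct summand of $A^n$, multiplication identifies $pA^n\otimes_A\Om$ with $p\Om^n$. The right $\Om$-linear maps $p\Om^n\to q\Om^m$ are the matrices $T=qTp$ over $\Om$, and those of degree zero are the module maps $pA^n\to qA^m$. The \define{trace} of an endomorphism is the class in $\Om_{\ab}$ of the sum of its diagonal entries. It is additive on block sums, and $\tr(ST)=(-1)^{|S||T|}\tr(TS)$ for homogeneous rectangular matrices. In particular, it does not depend on the presentation of the module.

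\begin{lem}\label{lem:matrix}
The connections on $pA^n$ are the operators $D=p\,d+\te$, where $\te=p\te p$ is a matrix over $\Om_1$. The curvature of $D$ is the matrix
\begin{equation}\label{eq:curv}
F=p\,(dp\,dp+d\te)\,p+\te^2 .
\end{equation}
For every homogeneous matrix $T=pTp$ over $\Om$,
\begin{equation}\label{eq:dtr}
[D,T]=p\,(dT)\,p+[\te,T]\qquad\text{and}\qquad \tr[D,T]=d\tr T .
\end{equation}
\end{lem}

\begin{proof}
The map $v\mapsto p\,dv$ is a connection, and the other connections are obtained by adding $A$-linear maps to it. The extension to $p\Om^n$ is given by the same formula. For $v=pv$ we have $p\,d(Tv)=p(dT)v+(-1)^{|T|}Tp\,dv$, which is the formula for $[D,T]$. Differentiating $p^2=p$ gives $p(dp)p=0$, so $(p\,d)^2v=p\,dp\,d(pv)=p\,dp\,dp\,v$. Now \eqref{eq:curv} follows from $D^2=(p\,d)^2+[p\,d,\te]+\te^2$.

Differentiating $T=pT$ gives $(1-p)(dT)(1-p)=0$. By cyclicity, $\tr(dT)=\tr(p(dT)p)$ and $\tr[\te,T]=0$. This proves the last formula.
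\end{proof}

\subsection{Vector bundles as matrices}\label{sec:bundles}
Here $A=C^\infty(X;\C)$ and $\Om=\Om^\bullet_{\dR}(X)$, so that $\Om_{\ab}=\Om$. Let $p$ be an idempotent $n\times n$ matrix over $A$. The rank of $p(x)$ equals its trace and is therefore locally constant. Hence columns of $p$ that form a basis of its image at one point do so nearby, and the images form a subbundle $E_p\subseteq X\times\C^n$.

\begin{lem}\label{lem:bundles}
Every bundle on $X$ is isomorphic to some $E_p$. The space of $E_p$-valued forms is $p\Om^n$, and the bundle maps $E_p\to E_q$ are the matrices $u=qup$ over $A$.
\end{lem}

\begin{proof}
Given $E$, choose a finite open cover with trivializations $g_j:E|_{U_j}\to U_j\times\C^{n_j}$. Normalize a partition of unity to obtain smooth functions $\rho_j$ supported in $U_j$ with $\sum\rho_j^2=1$. Put $n=\sum n_j$, and define $\iota:E\to X\times\C^n$ and $\pi:X\times\C^n\to E$ on fibres by
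\[
\iota(e)=(\rho_jg_je)_j,\qquad \pi\big((z_j)_j\big)=\sum_j\rho_jg_j^{-1}z_j .
\]
Then $\pi\iota=\id$. Thus $p=\iota\pi$ is idempotent and $\iota$ maps $E$ isomorphically onto $E_p$.

An $E_p$-valued form is a $\C^n$-valued form fixed by $p$. A bundle map $E_p\to E_q$, extended by zero on $E_{1-p}$, is the same as a map $u$ of trivial bundles with $u=qup$.
\end{proof}

It follows that $\Gamma(E)$ is finitely generated and projective. Multiplication identifies $\Gamma(E)\otimes_A\Om$ with the $E$-valued forms, because for $E=E_p$ both are $p\Om^n$. A connection on $E$ is therefore the same operator as a connection on $\Gamma(E)$, and it has the same curvature. On $E_p$, the fibrewise trace is the matrix trace.

\section{Karoubi--Chern--Simons transgression forms}\label{sec:KCS}

We return to an arbitrary DGA $\Om$. We first compute the transgression form of a path, and then show that it is a difference of two values of a potential.

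\subsection{Polynomial paths of connections}
Let $\Lambda=\K[t]\oplus\K[t]dt$ be the DGA of polynomial forms in one variable. Polynomials with coefficients in a $\K$-vector space are integrated term by term.

\begin{dfn}[{\cite[Section 3]{PPRS}}]
A \define{polynomial path} $\cD$ on $M$ is a family of connections $D_t$ depending polynomially on $t$. It defines a connection $\widetilde\cD=dt\,\partial_t+D_t$ on $\K[t]\otimes M$ with respect to the graded tensor product $\Lambda\otimes\Om$. Write $\frac1{k!}\tr(\widetilde\cD^{2k})=\mu_t+dt\,\nu_t$ with $\mu_t,\nu_t\in\K[t]\otimes\Om_{\ab}$. The $k$th \define{Karoubi--Chern--Simons form} is $\KCS_k(\cD):=\int_0^1\nu_t\,dt$.
\end{dfn}

\begin{lem}
If $F_t$ is the curvature of $D_t$, then for $k\ge1$,
\begin{equation}\label{eq:KCS}
\KCS_k(\cD)=\frac1{(k-1)!}\int_0^1\tr\big(\dot D_t\,F_t^{k-1}\big)\,dt .
\end{equation}
\end{lem}

\begin{proof}
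Write $D_t=p\,d+\te_t$. Then $\widetilde\cD$ is given by the same matrices, with $d$ replaced by $dt\,\partial_t+d$. By \eqref{eq:curv}, its curvature is $F_t+dt\,\dot\te_t$. Since $(dt)^2=0$, the trace of the $k$th power of this matrix is $\tr(F_t^k)+k\,dt\,\tr(\dot\te_tF_t^{k-1})$.
\end{proof}

Pulling a path back along an isomorphism conjugates its derivative and its curvature. This changes neither \eqref{eq:KCS} nor \eqref{eq:CS}.

\subsection{The potential}
Fix an idempotent $p$. Let $c_k(\te)$ be the form $\KCS_k$ of the straight path $s\mapsto p\,d+s\te$.

\begin{prp}\label{prp:potential}
For every polynomial path $D_t=p\,d+\te_t$ on $pA^n$,
\[
\KCS_k(\cD)\equiv c_k(\te_1)-c_k(\te_0)\mod\im(d).
\]
When $\Om=\Om^\bullet_{\dR}(X)$, the same holds for every smooth path on $E_p$, with $(2\pi i)^k\CS_k$ on the left.
\end{prp}

\begin{proof}
Put $D=p\,d+s\te_t$ and $F=D^2$. Let $x=\partial_sD=\te_t$ and $y=\partial_tD=s\dot\te_t$. Then
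\[
\partial_sF=[D,x],\qquad\partial_tF=[D,y],\qquad[D,F]=0,\qquad\partial_sy=\partial_tx .
\]
With sums over $i,j\ge0$ satisfying $i+j=k-2$ (empty for $k=1$), we obtain
\begin{equation}\label{eq:key}
\begin{aligned}
\partial_s\tr(yF^{k-1})-\partial_t\tr(xF^{k-1})
&=\sum\tr\big(yF^j[D,x]F^i-xF^i[D,y]F^j\big)\\
&=\sum\tr\big([D,x]F^iyF^j-xF^i[D,y]F^j\big)\\
&=d\sum\tr\big(xF^iyF^j\big).
\end{aligned}
\end{equation}
The second equality moves the even factor $[D,x]F^i$ to the front. The third is \eqref{eq:dtr} together with the graded Leibniz rule for $[D,-]$.

Divide by $(k-1)!$ and integrate over $0\le s,t\le1$. Since $y=0$ at $s=0$, the left side becomes $\KCS_k(\cD)-\big(c_k(\te_1)-c_k(\te_0)\big)$ by \eqref{eq:KCS}. The right side stays exact, since integration in $s$ and $t$ commutes with $d$. For a smooth path the computation is the same, and the last step is differentiation under the integral sign.
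\end{proof}

\begin{nta}
By the proposition, the class of $(\KCS_k(\cD))_{k\ge1}$ in $V$ depends only on the endpoints of $\cD$. We denote it by $\KCS(D_0,D_1)$. Given modules with connection $(M_0,D_0)$ and $(M_1,D_1)$ and any module isomorphism $\vph:M_0\to M_1$, put
\[
\tau(\vph):=\KCS(D_0,\vph^*D_1)\in V .
\]
\end{nta}

\begin{cor}\label{cor:tau}
We have $\tau(\vph'\circ\vph)=\tau(\vph)+\tau(\vph')$ and $\tau(\vph\oplus\vph')=\tau(\vph)+\tau(\vph')$. If $\vph$ preserves the connections, then $\tau(\vph)=0$.
\end{cor}

\begin{proof}
Let $\vph'$ go from $(M_1,D_1)$ to $(M_2,D_2)$. Pulling back along $\vph$ gives $\tau(\vph')=\KCS(\vph^*D_1,\vph^*\vph'^*D_2)$. The first formula holds because differences of the potential on $M_0$ telescope. The other two follow from \eqref{eq:KCS}, applied to a block sum of paths and to a constant path.
\end{proof}

\section{Noncommutative differential $K$-theory}\label{sec:main}

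We now define the algebraic group, compare it with the geometric one, and derive its hexagon.

\subsection{The group and its functoriality}

\begin{dfn}[{\cite[Section 4.1]{PPRS}}]\label{dfn:alg}
A \define{$\widehat K_0$-generator} $(M,D,\om)$ consists of an $A$-module with connection and a class $\om\in V$. Generators $(M_0,D_0,\om_0)$ and $(M_1,D_1,\om_1)$ are \define{$\KCS$-equivalent} if
\[
\KCS\big(D_0\oplus D,\vph^*(D_1\oplus D)\big)=\om_0-\om_1
\]
for some module with connection $(N,D)$ and some isomorphism $\vph:M_0\oplus N\to M_1\oplus N$. The monoid of classes under direct sum is $\cM(\Om)$, and its Grothendieck group is $\widehat K_0(A)$.
\end{dfn}

\begin{lem}\label{lem:monoid}
$\KCS$-equivalence is an equivalence relation, and direct sum makes its classes a commutative monoid.
\end{lem}

\begin{proof}
Write $(M_0,D_0,\om_0)\approx(M_1,D_1,\om_1)$ if $\tau(\vph)=\om_0-\om_1$ for some isomorphism $\vph:M_0\to M_1$. By Corollary~\ref{cor:tau}, this is an equivalence relation compatible with sums. Its classes form a commutative monoid, because the associativity, symmetry, and unit isomorphisms of $\oplus$ preserve connections. Generators $g_0$ and $g_1$ are $\KCS$-equivalent exactly when $g_0+h=g_1+h$ for some $h$ in this monoid. In any commutative monoid, that condition defines a congruence.
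\end{proof}

We abbreviate the generator $(pA^n,p\,d+\te,\om)$ to $(p,\te,\om)$. An isomorphism $pA^n\to qA^m$ is a matrix $u=qup$ for which there is a matrix $w=pwq$ with $wu=p$ and $uw=q$. By the Leibniz rule,
\begin{equation}\label{eq:gauge}
u^*(q\,d+\eta)=p\,d+w(du)p+w\eta u .
\end{equation}

A map of DGAs $\psi:\Om'\to\Om$, with $\Om'_0=B$, acts on generators by $\psi_*(N,D,\om)=(N\otimes_BA,D_\psi,\psi\om)$. Here $D_\psi$ is the connection determined by $D_\psi(v\otimes1)=(\id\otimes\psi)(Dv)$.

\begin{lem}\label{lem:functor}
In matrix form, $\psi_*(p,\te,\om)=(\psi p,\psi\te,\psi\om)$. This makes $\cM$ and $\widehat K_0$ functors of the DGA.
\end{lem}

\begin{proof}
The isomorphism $B^n\otimes_BA\cong A^n$ restricts to $pB^n\otimes_BA\cong\psi(p)A^n$ and sends $v\otimes1$ to $\psi v$. The connection $\psi(p)\,d+\psi\te$ sends $\psi v$ to $\psi(Dv)$, so it is $D_\psi$. Applying $\psi$ to entries preserves block sums and is compatible with composition of DGA maps. It also preserves the relation, since \eqref{eq:curv}, \eqref{eq:KCS}, and \eqref{eq:gauge} give $\tau(\psi u)=\psi\tau(u)$.
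\end{proof}

\subsection{The cycle map}
Let $C$ be the automorphism of $\Om_{\dR}^{\odd}(X)/\im(d)$ that multiplies forms of degree $2k-1$ by $(2\pi i)^k$.

\begin{thm}[{\cite[Lemma 4.9 and Theorem 4.11]{PPRS}}]\label{thm:main}
Let $X$ be a compact smooth manifold, $A=C^\infty(X;\C)$, and $\Om=\Om^\bullet_{\dR}(X)$. The assignment
\[
(E,\nabla,\om)\longmapsto(\Gamma(E),\nabla,C\om)
\]
induces an isomorphism of monoids $\mathfrak M(X)\to\cM(\Om)$, and hence an isomorphism of groups $\mathtt{cycle}:\widehat K^0(X)\to\widehat K_0(A)$. Both are natural in $X$.
\end{thm}

\begin{proof}
The assignment respects connection-preserving isomorphisms, and neither relation is affected by them. By Lemma~\ref{lem:bundles}, we may therefore take every bundle in Definition~\ref{dfn:geom}, including $G$, to be of the form $E_p$. Likewise we take every module in Definition~\ref{dfn:alg}, including $N$, to be of the form $pA^n$.

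By Lemmas~\ref{lem:matrix} and~\ref{lem:bundles}, a generator on either side is now a triple $(p,\te,\om)$. On both sides sums are block sums, and isomorphisms are the same matrices $u$, acting on connections by \eqref{eq:gauge}. The assignment is the additive bijection
\[
(p,\te,\om)\longmapsto(p,\te,C\om).
\]
By Proposition~\ref{prp:potential}, both $\CS$ and $\KCS$ can be computed along straight paths, where \eqref{eq:CS} and \eqref{eq:KCS} give $\KCS=C\circ\CS$. Thus the equation in Definition~\ref{dfn:alg} for the images of two generators is $C$ applied to the equation in Definition~\ref{dfn:geom}. Since $C$ is invertible, the bijection identifies the two relations, and hence the two monoids.

Let $f:X\to Y$ be a smooth map of compact manifolds and $(p,\te,\om)$ a generator on $Y$. Then $f^*E_p=E_{f^*p}$. The pullback of $\nabla=p\,d+\te$ is characterized by $f^*v\mapsto f^*(\nabla v)$, so it is $(f^*p)\,d+f^*\te$. By Lemma~\ref{lem:functor}, the map $f$ therefore acts on both sides by
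\[
(p,\te,\om)\longmapsto(f^*p,f^*\te,f^*\om).
\]
Naturality follows because $f^*$ commutes with $C$.
\end{proof}

\begin{rmk}\label{rmk:after}
The identification of the two relations did not assume that $\CS$-equivalence is an equivalence relation compatible with sums. That fact now follows from Lemma~\ref{lem:monoid}. The proof also exhibits the inverse of the cycle map, which sends $[(pA^n,p\,d+\te,\om)]$ to $[(E_p,p\,d+\te,C^{-1}\om)]$.
\end{rmk}

\subsection{Hexagon diagram}
Let $\Om$ be arbitrary again. Write $H_{\even}$ and $H_{\odd}$ for the products of the even and of the odd homology groups of $\Om_{\ab}$, so that $H_{\odd}$ is the kernel of $d$ on $V$. Karoubi's Chern character form is $\ch(D)=(\tr(F^k)/k!)_{k\ge0}$. By \eqref{eq:dtr} and $[D,F]=0$, it is closed, and along a path we have $\partial_t\tr(F_t^k)=k\,d\tr(\dot D_tF_t^{k-1})$. Integration gives
\begin{equation}\label{eq:transgression}
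d\tau(\vph)=\ch(D_1)-\ch(D_0).
\end{equation}
Hence $\ch$ induces a homomorphism $K_0(A)\to H_{\even}$, and the formulas
\[
I[(M,D,\om)]=[M],\qquad R[(M,D,\om)]=\ch(D)+d\om,\qquad a(\om)=[(0,0,\om)]
\]
define homomorphisms $I$ and $R$ on $\widehat K_0(A)$ and $a:V\to\widehat K_0(A)$. Put $MK(A):=\ker R$.

The group $K_1(A)$ is generated by isomorphism classes of pairs $(M,\phi)$, with $\phi$ an automorphism of $M$, subject to additivity under direct sum and under composition. Compute $\tau(\phi)$ with the same connection on its source and target. It lies in $H_{\odd}$ by \eqref{eq:transgression}. For an isomorphism $\vph:M\to M'$ and any connections on $M$ and $M'$, Corollary~\ref{cor:tau} gives $\tau(\vph\phi\vph^{-1})=\tau(\phi)$. So $\tau(\phi)$ depends only on the isomorphism class of the pair, and by the same corollary it defines a homomorphism $\ch_1:K_1(A)\to H_{\odd}$. All these maps are natural, by their matrix formulas.

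\begin{cor}[{\cite[Section 4.3]{PPRS}}]
The diagram
\[
\xymatrix@C=1.3em@R=1.4em{
0\ar[dr]&&&&0\\
&MK(A)\ar[rr]^{\beta}\ar[dr]&&K_0(A)\ar[ur]\ar[dr]^{\ch}&\\
H_{\odd}\ar[ur]^{\alpha}\ar[dr]_{r}&&\widehat K_0(A)\ar[ur]^{I}\ar[dr]^{R}&&H_{\even}\\
&V/\im(\ch_1)\ar[ur]^{a}\ar[rr]_{d}&&\im(R)\ar[ur]_{\mathrm{Pr}}\ar[dr]&\\
0\ar[ur]&&&&0}
\]
commutes, and its diagonals and its upper and lower boundaries are exact. Here $\alpha$ and $\beta$ are restrictions of $a$ and $I$, the map $r$ is induced by inclusion, and $\mathrm{Pr}$ takes homology classes. The group $\im(R)$ consists of the closed even forms whose class lies in $\ch(K_0(A))$.
\end{cor}

\begin{proof}
We have $a(\om)=0$ exactly when $(0,0,\om)\oplus h\approx h$ for some generator $h$, that is, when $\om=\tau(\phi)$ for some automorphism $\phi$. Every element of $K_1(A)$ is represented by one pair, since $-(M,\phi)=(M,\phi^{-1})$. Hence $\ker a=\im(\ch_1)$.

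The map $I$ is onto because connections exist, and $Ia=0$. Suppose that $I([g_0]-[g_1])=0$, where $g_j=(M_j,D_j,\om_j)$. After adding the same generator to both, there is an isomorphism $\vph:M_0\to M_1$. Then $g_0\approx(M_1,D_1,\om_0-\tau(\vph))$, so $[g_0]-[g_1]=a(\om_0-\om_1-\tau(\vph))$. Thus one diagonal is exact, and the other is exact by definition.

The identities $Ra=d$ and $\mathrm{Pr}\circ R=\ch\circ I$ are immediate and give commutativity. They show that $\im(R)$ contains all exact even forms and maps onto $\ch(K_0(A))$. This gives the description of $\im(R)$, and the lower boundary is then exact by the definition of homology. For the upper boundary, $\ker\beta$ consists of the elements $a(\om)$ with $d\om=0$, so it equals $\im(\alpha)$. Finally, $\ch(Iz)=0$ if and only if $Rz=d\om$ for some $\om\in V$. This says that $z-a(\om)\in MK(A)$ for some $\om$, which is equivalent to $Iz\in\im(\beta)$.
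\end{proof}

\end{document}
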